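\documentclass[12pt]{amsart}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\mS}{\mathbb S}
\newcommand{\tcA}{\tilde{\mathcal A}}
\newcommand{\ga}{\gamma}
\newcommand{\dga}{\dot\gamma}
\newcommand{\de}{\delta}

\begin{document}
\title[A short proof of exponential convergence]{A short proof of
exponential convergence for time-periodic Hamilton--Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
S\'anchez-Morgado showed that solutions of a time-periodic Hamilton--Jacobi
equation on the torus approach periodic solutions at an exponential rate when
the Aubry set consists of finitely many hyperbolic periodic orbits. We give a
short proof: one period can be added to a long minimizer, or removed from it,
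at an exponentially small cost. The argument works on every closed manifold
and gives constants that do not depend on the solution.
\end{abstract}

\section{Introduction}

Fix a closed connected Riemannian manifold $M$, with distance $d$ and tangent
bundle $\pi:TM\to M$. Throughout, $L:TM\times\R\to\R$ is a $C^2$ Lagrangian
satisfying Mather's conditions \cite{M}:
\begin{enumerate}
\item {\em Convexity}. $L_{\xi\xi}(x,\xi,t)$ is positive definite.
\item {\em Superlinearity}. $L(x,\xi,t)/|\xi|\to\infty$ as $|\xi|\to\infty$,
uniformly in $(x,t)$.
\item {\em Periodicity}. $L$ has period $1$ in $t$.
\item {\em Completeness}. The Euler--Lagrange flow $\phi_t$ on
$TM\times\mS^1$, where $\mS^1=\R/\Z$, is defined for all times.
\end{enumerate}
With $H(x,p,t)=\max_\xi\,\bigl(p\xi-L(x,\xi,t)\bigr)$, we study the equation
\begin{equation}\label{hj}
u_t+H(x,d_xu,t)=c,
\end{equation}
where $c=c(L)$ is the critical value, the one constant for which \eqref{hj}
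admits a $1$-periodic viscosity solution \cite{B1,CIS}.

\begin{maintheorem}
Suppose that the Aubry set consists of finitely many hyperbolic periodic
orbits of $\phi_t$, and denote by $N$ the least common multiple of their
periods. There are $\mu,K_1>0$, depending only on $L$, with the following
property. To each viscosity solution $v:M\times[s,\infty[\to\R$ of \eqref{hj}
there corresponds an $N$-periodic viscosity solution $u:M\times\R\to\R$ such
that
\begin{equation}\label{main}
|v(x,t)-u(x,t)|\le K_1e^{-\mu(t-s)},\qquad x\in M,\ t\ge s+1.
\end{equation}
In particular, for some $K=K(v)$ we have $|v(x,t)-u(x,t)|\le Ke^{-\mu t}$ on
the whole domain of $v$.
\end{maintheorem}

For $M=\mathbb T^d$, the last assertion is the theorem of S\'anchez-Morgado
\cite{SM}. It followed the work of Iturriaga and S\'anchez-Morgado \cite{IS}
on autonomous systems with hyperbolic fixed points. The case of a single
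hyperbolic $1$-periodic orbit on a closed manifold was treated by Wang and Yan
\cite{WY}, for a modified Lax--Oleinik operator, and by Wang \cite{W}. For
autonomous systems with hyperbolic periodic orbits the optimal rate is only
$1/t$ \cite{WY,CZ}.

The proof in \cite{SM} first identifies the limit, using Bernard's convergence
results \cite{B1}. It bounds $v-u$ from below by showing, with a smooth strict
subsolution and a H\"older linearization, that long minimizers pass
exponentially close to the Aubry set. It bounds $v-u$ from above by building
a competitor along a chain of heteroclinic orbits. We keep the statement about
long minimizers, but use it to compare $v(x,t+N)$ with $v(x,t)$ instead of
with the limit. The two inequalities then have the same proof, no heteroclinic
orbits are needed, and convergence is a conclusion instead of an input. The
subsolution is replaced by the pigeonhole principle, and the linearization by
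a one-step inequality.

Inserting and removing circuits of zero cost is the classical route to the
cyclicity theorem of max-plus algebra. Lemma \ref{count} below is an analogue
of the turnpike theorem of that theory; see \cite[Section 7]{AGW} for both.
Ni \cite{Ni} also shortens minimizers near hyperbolic orbits with
exponentially small error, in the vanishing discount problem. The no-corner
argument that ends the proof of Lemma \ref{loop} is classical and appears in
\cite{SM} too, and Lemma \ref{saddle} is a standard fact.

\section{Preliminaries on weak KAM theory}

Replacing $L$ by $L+c$ and $H$ by $H-c$, we assume that $c=0$. For an
absolutely continuous curve $\ga:[a,b]\to M$ and for $y,x\in M$, put
\[
A(\ga)=\int_a^bL(\ga,\dga,\tau)\,d\tau,\qquad
F_{a,b}(y,x)=\inf\{A(\ga):\ga(a)=y,\ \ga(b)=x\}.
\]
A curve attaining the infimum is a {\em minimizer}, and so are its
restrictions. By periodicity, translating a curve by an integer time does not
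change its action.

We use the following basic facts, for which see \cite{M,B1,CIS,F}. They hold
for every Lagrangian satisfying (1)--(4) with $c=0$, and involve no
hyperbolicity.
\begin{itemize}
\item[(F1)] Minimizers exist, and they are $C^2$ solutions of the
Euler--Lagrange equation.
\item[(F2)] There is $C>0$ such that, whenever $b-a\ge1$, we have
$|F_{a,b}|\le C$, the function $F_{a,b}$ is $C$-Lipschitz in each variable,
and minimizers on $[a,b]$ have speed at most $C$.
\item[(F3)] $F_{a,b}(x,x)\ge0$ if $b-a$ is a positive integer.
\item[(F4)] The Aubry set $\tcA\subset TM\times\mS^1$ is invariant, and its
orbits calibrate every $1$-periodic viscosity solution of \eqref{hj}. In
particular, a periodic orbit in $\tcA$ has zero action over a period. The
point $(x,0)$ lies in the projection of $\tcA$ to $M\times\mS^1$ if and only
if the Peierls barrier $\liminf_{n\to\infty}F_{0,n}(x,x)$, taken over
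integers $n$, is zero.
\item[(F5)] A (continuous) viscosity solution $v:M\times[s,\infty[\to\R$ of
\eqref{hj} is given by the Lax--Oleinik formula
\[v(x,t)=\min_{y\in M}\bigl(v(y,s)+F_{s,t}(y,x)\bigr),\qquad t>s.\]
\end{itemize}

\section{Reduction to hyperbolic fixed points}

Assume the hypothesis of the Theorem. Define $\psi:TM\to TM$ and
$P\subset TM$ by
\[\phi_N(z,0)=(\psi(z),0),\qquad P=\{z:(z,0)\in\tcA\}.\]
The map $\psi$ is a $C^1$ diffeomorphism, since the Legendre transform
conjugates $\phi_t$ to the flow of a $C^2$ Hamiltonian. The set $P$ is finite.
Each of its points is a hyperbolic fixed point of $\psi$, because there $\psi$
is an iterate of the return map of the periodic orbit. By (F4), for each
$p\in\pi(P)$ there is an $N$-periodic curve $\sigma_p:\R\to M$ with
\begin{equation}\label{sigma}
\sigma_p(0)=p,\qquad(\sigma_p(0),\dot\sigma_p(0))\in P,\qquad
A(\sigma_p|[0,N])=0.
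\end{equation}

We first show that a minimizer which nearly closes up, with nearly zero
action, has to start near $P$.

\begin{lemma}\label{loop}
For each neighborhood $U$ of $P$ there is $\de>0$ such that every minimizer
$\ga:[0,n]\to M$, with $n$ a positive integer and
$(\ga(0),\dga(0))\notin U$, satisfies
\[d(\ga(0),\ga(n))+|A(\ga)|\ge\de.\]
\end{lemma}

\begin{proof}
Otherwise there are such minimizers $\ga_k:[0,n_k]\to M$ for which the left
side tends to $0$. By (F2) we may assume that their initial vectors converge
to some $(p,\xi)\notin P$. Then $\ga_k|[0,1]$ converges in $C^1$ to the
solution $\ga:[0,1]\to M$ of the Euler--Lagrange equation starting at
$(p,\xi)$. Also $\ga_k(n_k)\to p$, and $F_{0,n_k}(p,p)\to0$ by (F2).

For every integer $q\ge1$ we have
$0\le F_{0,qn_k}(p,p)\le qF_{0,n_k}(p,p)$. Hence
$\liminf_nF_{0,n}(p,p)=0$, and $p\in\pi(P)$ by (F4). Next, (F3) and (F2) give
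\begin{align*}
0&\le F_{-N,n_k}(p,\ga_k(n_k))+Cd(p,\ga_k(n_k))\\
&\le F_{-N,1}(p,\ga_k(1))+A(\ga_k)-A(\ga_k|[0,1])+Cd(p,\ga_k(n_k)).
\end{align*}
In the limit, $A(\ga)\le F_{-N,1}(p,\ga(1))$. As $\sigma_p|[-N,0]$ has zero
action, this curve followed by $\ga$ is a minimizer. By (F1) it has no corner,
so $\xi=\dot\sigma_p(0)$ and $(p,\xi)\in P$, a contradiction.
\end{proof}

\begin{lemma}\label{count}
For each neighborhood $U$ of $P$ there is an integer $Q$ such that, for every
minimizer $\ga:[s,t]\to M$, at most $Q$ integers $j\in[s,t]$ satisfy
$(\ga(j),\dga(j))\notin U$.
\end{lemma}

\begin{proof}
Take $\de$ from Lemma \ref{loop}, and cover the compact space
$M\times[-C,C]$, with the sum metric, by $Q$ sets of diameter less than $\de$.
Let $j_0$ be the first integer in $[s,t]$ and put $\alpha_j=A(\ga|[j_0,j])$.
Then $|\alpha_j|\le C$ by (F2). If $i<j$ are two of the integers being
counted, Lemma \ref{loop} applies to a translate of $\ga|[i,j]$ and gives
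\[d(\ga(i),\ga(j))+|\alpha_j-\alpha_i|\ge\de.\]
So no two of the corresponding points $(\ga(j),\alpha_j)$ lie in the same set
of the cover.
\end{proof}

Hyperbolicity is used only in the next lemma.

\begin{lemma}\label{saddle}
There are a neighborhood $U$ of $P$ and $\theta\in\,]0,1[$ with the following
property. If $k\ge1$ and $\psi^j(z)\in U$ for $|j|\le k$, then $\pi(z)$ and
$\pi(\psi(z))$ are both within distance $\theta^k$ of one point $p\in\pi(P)$.
\end{lemma}

\begin{proof}
Work in a chart centered at $\zeta\in P$. Let $D=d\psi(\zeta)$, with stable
and unstable spaces $E^s$ and $E^u$. Choose a norm
$\|z\|=\max(\|z^s\|,\|z^u\|)$ in which $D|E^s$ and $D^{-1}|E^u$ have norm at
most $\lambda<1$. As $P$ is finite, one $\lambda$ serves for all $\zeta$.
Multiplying the norm by a constant, we may assume that
$d(\pi(z),\pi(\zeta))\le\|z\|$ near $\zeta$.

We have $\|z^u\|\le\lambda\|Dz\|$ and $\|z^s\|\le\lambda\|D^{-1}z\|$. Fix
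$\theta\in\,]\lambda,1[$. Since $\psi^{\pm1}(z)=D^{\pm1}z+o(\|z\|)$, on a
small neighborhood $U_\zeta$ of $\zeta$ we have
\begin{equation}\label{step}
\|z\|\le\theta\max\bigl(\|\psi(z)\|,\|\psi^{-1}(z)\|\bigr).
\end{equation}
Shrink these neighborhoods so that the sets
$U_\zeta\cup\psi(U_\zeta)\cup\psi^{-1}(U_\zeta)$ are pairwise disjoint and
$d(\pi(z),\pi(\zeta))\le\|z\|\le1$ holds on each of them. Let
$U=\bigcup_\zeta U_\zeta$.

If $\psi^j(z)\in U$ for $|j|\le k$, all these points lie in one $U_\zeta$.
Put $r_i=\max_{|j|\le i}\|\psi^j(z)\|$. By \eqref{step},
$r_i\le\theta r_{i+1}$ for $i\le k$. Hence
$r_1\le\theta^kr_{k+1}\le\theta^k$, and we take $p=\pi(\zeta)$.
\end{proof}

\section{Proof of the result}

Take $U$ and $\theta$ from Lemma \ref{saddle}, and then $Q$ from Lemma
\ref{count}. Set
\[T=3N(Q+1),\qquad\mu=\frac{|\log\theta|}{T},\qquad K_0=\frac{4C}{\theta^2}.\]

\begin{proposition}\label{cauchy}
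For all $x,y\in M$ and $t\ge s+1$,
\[|F_{s,t+N}(y,x)-F_{s,t}(y,x)|\le K_0e^{-\mu(t-s)}.\]
\end{proposition}

\begin{proof}
We claim that if $k\ge2$ is an integer and $t-s\ge kT$, then
\begin{equation}\label{pm}
F_{s,t\pm N}(y,x)\le F_{s,t}(y,x)+4C\theta^k.
\end{equation}
Let $\ga:[s,t]\to M$ be a minimizer from $y$ to $x$. The interval $[s,t]$
contains at least $3k(Q+1)$ multiples of $N$, and hence $Q+1$ disjoint blocks
of $2k+1$ consecutive multiples. By Lemma \ref{count}, $(\ga,\dga)$ lies in
$U$ at all the times of one of these blocks. Let $a$ be the middle time of
that block. Lemma \ref{saddle}, applied to $z=(\ga(a),\dga(a))$, gives
$p\in\pi(P)$ within distance $\theta^k$ of both $\ga(a)$ and $\ga(a+N)$.

Cut $\ga$ at the times $a$ and $a+N$. Since $k\ge2$, the three time intervals
have length at least $1$. Moving both cut points to $p$, we get from (F2) and
(F3)
\begin{align*}
F_{s,t}(y,x)+4C\theta^k&\ge F_{s,a}(y,p)+F_{a,a+N}(p,p)+F_{a+N,t}(p,x)\\
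&\ge F_{s,a}(y,p)+F_{a+N,t}(p,x).
\end{align*}
Now follow a minimizer from $y$ to $p$ on $[s,a]$, then $m\ge0$ periods of
$\sigma_p$, and then a minimizer from $p$ to $x$ on $[a+N,t]$, translated by
$(m-1)N$. By \eqref{sigma}, this curve shows that
\[F_{s,t+(m-1)N}(y,x)\le F_{s,a}(y,p)+F_{a+N,t}(p,x).\]
The choices $m=2$ and $m=0$ prove \eqref{pm}.

Suppose that $t-s\ge2T$, and let $k$ be the integer part of $(t-s)/T$. Use
\eqref{pm} with the sign $+$ at time $t$, and with the sign $-$ at time $t+N$.
This gives
\[|F_{s,t+N}(y,x)-F_{s,t}(y,x)|\le4C\theta^k\le K_0e^{-\mu(t-s)}.\]
If $1\le t-s<2T$, the left side is at most $2C\le K_0e^{-\mu(t-s)}$ by (F2).
\end{proof}

\begin{proof}[Proof of the Theorem]
By (F5) and Proposition \ref{cauchy},
\[|v(x,t+N)-v(x,t)|\le K_0e^{-\mu(t-s)},\qquad t\ge s+1.\]
Therefore $u(x,t)=\lim_{n\to\infty}v(x,t+nN)$ exists, locally uniformly on
$M\times\R$, and is $N$-periodic in $t$. Each $v(\cdot,\cdot+nN)$ is a
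viscosity solution of \eqref{hj} for $t>s-nN$, so $u$ is one on $M\times\R$,
by stability under locally uniform limits. Summing the geometric series gives
\eqref{main} with $K_1=K_0/(1-e^{-\mu N})$. The last assertion follows because
the continuous function $v-u$ is bounded on $M\times[s,s+1]$.
\end{proof}

\end{document}
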